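\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[round,comma,authoryear]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\textsf{\upshape E}}
\renewcommand{\P}{\textsf{\upshape P}}
\newcommand{\gen}{\mathscr{L}}
\newcommand{\tail}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
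\title[Exact Tests and Undecidability]{Exact Tests and Undecidability for Exponential Local Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60G44; Secondary: 60H10, 60J60, 03D35}
\keywords{Local martingales; stochastic exponentials; weak tail of the supremum; explosion; undecidability}

\begin{abstract}
Let $Z$ be the stochastic exponential of $\int b(W)\cdot\d W$, where $W$ is a Brownian motion in any number of dimensions. If $b$ is the gradient of a polynomial $V$, up to a term of linear growth, then $Z$ is a martingale if and only if $V$ is bounded above by a quadratic. Without the gradient structure no such test exists: the martingale property is undecidable for quadratic $b$ with rational coefficients, in a fixed dimension, and the parameter sets on which it can hold are precisely the effective $G_\delta$ sets.
\end{abstract}

\maketitle

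\section{Introduction}
Let $W$ be a $d$-dimensional Brownian motion, started at the origin, on a probability space $(\Omega,\mathscr{F},\P)$. By a vector field we always mean a locally Lipschitz map $b\colon\R^d\to\R^d$. We call it quadratic if its components are polynomials of degree at most two. Each vector field determines a positive continuous local martingale
\begin{equation*}
Z^b_t\coloneqq\exp\biggl(\int_0^tb(W_s)\cdot\d W_s-\frac12\int_0^t|b(W_s)|^2\,\d s\biggr),\qquad t\geq0.
\end{equation*}
It may be read as a candidate density in Girsanov's theorem, or as an asset price in a stochastic volatility model with $d$ factors. Both readings lead to the same question.

\begin{problem}
\label{prob}
Given a vector field $b$, determine from its coefficients whether $Z^b$ is a martingale.
\end{problem}

In terms of the law of $Z^b$, the answer is known. \citet{HR15}, extending work of \citet{AGY80} and \citet{ELY99}, characterised uniformly integrable martingales among all c\`adl\`ag local martingales by three conditions. Two of them hold automatically for $Z^b$. The third, on the unit time interval, asks for the vanishing of the weak tail
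\begin{equation}
\label{eq:tail}
\tail(b)\coloneqq\lim_{\lambda\uparrow\infty}\lambda\P\biggl(\sup_{t\in[0,1]}Z^b_t>\lambda\biggr)=1-\E(Z^b_1).
\end{equation}
For scalar diffusions, \citet[Section~3]{HR15} go on to connect this condition with the integral test of \citet{DS02} and \citet{Kot06}. \citet{MU12} give a corresponding test for exponentials driven by a scalar diffusion. Problem~\ref{prob} asks what replaces these tests in several dimensions.

The usual first step goes back to \citet[Section~3.7]{McK69}. Let $\P^b_x$ be the law of the solution to
\begin{equation}
\label{eq:SDE}
\d X_t=b(X_t)\,\d t+\d B_t,\qquad X_0=x,
\end{equation}
up to its explosion time $\zeta$, where $B$ is a Brownian motion. Then $\E(Z^b_t)=\P^b_0(\zeta>t)$. When $d=1$, Feller's test finishes the job. When $d\geq2$, the criteria of \citet{Kha60} and \citet{Ben71} are sufficient but not necessary. The noiseless equation is no guide either, since noise can both create and prevent explosions \citep{Sch93,HM15}. Exact criteria are available for affine models \citep{KMK10} and radial models \citep{CG18}. Most recently, \citet{BX26} obtained exact criteria at smooth boundary points, and at infinity when some function of the process is a time-changed scalar diffusion. These results do not settle Problem~\ref{prob} for polynomial vector fields, even if the field is a gradient.

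We settle both cases. For gradients there is an exact test in every dimension. It requires no symmetry, and no non-degeneracy of the leading terms.

\begin{theorem}
\label{thm:gradient}
Let $b=\nabla V+c$, where $V$ is a polynomial on $\R^d$ and $c$ is a vector field of at most linear growth. Then $Z^b$ is a martingale if and only if
\begin{equation}
\sup_{x\in\R^d}\frac{V(x)}{1+|x|^2}<\infty.\tag{A}\label{condA}
\end{equation}
\end{theorem}

The case $V=0$ is the criterion of Bene\v{s}. For $c=0$, the sufficiency of Condition~\eqref{condA} also follows from the volume test of \citet[Theorem~11.8]{Gri09}. The substance of the theorem is necessity: faster growth along a single ridge, however thin, destroys the martingale property. This is false for general smooth $V$, even when $d=1$, because flat stretches of unit length can be inserted into a function of arbitrarily fast growth.

Our second theorem shows that no test of this kind extends beyond gradients. A \emph{quadratic family} is a family $(b_\theta)_{\theta\in\R^m}$ of quadratic vector fields on some $\R^d$, whose coefficients are polynomials in $\theta$ with rational coefficients. An open set is \emph{effectively open} if an algorithm lists open balls, with rational centres and radii, whose union it is. An \emph{effective $G_\delta$ set} is a set $\bigcap_{k\geq0}U_k$, where a single algorithm produces such a list for $U_k$ from the input $k$.

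\begin{theorem}
\label{thm:universal}
Let $\Theta\subseteq\R^m$. There is a quadratic family $(b_\theta)_{\theta\in\R^m}$ with
\begin{equation*}
\Theta=\{\theta\in\R^m\,|\,Z^{b_\theta}\text{ is a martingale}\}
\end{equation*}
if and only if $\Theta$ is an effective $G_\delta$ set.
\end{theorem}

For instance, there is a quadratic family for which $Z^{b_\theta}$ is a martingale exactly when $\theta$ is irrational. If real coefficients are allowed, then every $G_\delta$ set occurs (Example~\ref{ex:Gdelta}). Condition~\eqref{condA}, in contrast, can be checked in finitely many steps by Tarski's elimination of quantifiers. The next result makes the difference precise.

\begin{corollary}
\label{cor:undecidable}
For all sufficiently large $d$, no algorithm decides whether $Z^b$ is a martingale, given a quadratic vector field $b$ on $\R^d$ with rational coefficients. In fact, this decision problem is $\Pi^0_2$-complete. In particular, no algorithm lists the fields that give martingales, and no algorithm lists those that give strict local martingales.
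\end{corollary}

The degree is optimal, since fields of degree one always give martingales. We make no attempt to optimise the dimension. By Lemma~\ref{lem:explosion} below, all three results can also be stated in terms of the explosion of \eqref{eq:SDE}. Thus Feller's test has no algorithmic counterpart in high dimensions, even for quadratic drift and unit additive noise.

The closest antecedents of Corollary~\ref{cor:undecidable} are deterministic. \citet{GBC08} proved that blow-up is undecidable for polynomial differential equations with a prescribed initial value. \citet{Kor26} and \citet{SLL26} recently proved that stability of an equilibrium is undecidable. In our setting every coordinate receives its own noise. No initial condition or algebraic relation between coordinates is preserved, and an explosion from any starting point counts. In particular, the usual way of lowering the degree, by treating monomials as new variables, is unavailable.

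Theorem~\ref{thm:gradient} is proved in Section~\ref{sec2}, and Theorem~\ref{thm:universal} and its corollary in Section~\ref{sec3}. Section~\ref{sec4} contains examples, and Section~\ref{sec5} returns to the weak tail \eqref{eq:tail}.

\section{The Proof of Theorem~\ref{thm:gradient}}
\label{sec2}
We start with two standard consequences of Girsanov's theorem, which are used again in Section~\ref{sec3}. Call $b$ \emph{explosive} if $\P^b_x(\zeta<\infty)>0$ for some $x\in\R^d$.

\begin{lemma}
\label{lem:explosion}
The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z^b$ is a martingale;
\item $\tail(b)=0$;
\item there is a $t>0$ such that $\P^b_x(\zeta\leq t)=0$ for almost every $x$;
\item $b$ is not explosive.
\end{enumerate}
\end{lemma}
\begin{proof}
By Girsanov's theorem, $\P^b_x(X_s\in\cdot\,,\zeta>s)$ is equivalent to Lebesgue measure, for all $x$ and all $s>0$. Clearly (a) implies (b). If (b) holds, then $\P^b_0(\zeta\leq1)=0$, and the Markov property at time $1/2$ gives (c). If (c) holds, then $\P^b_x(s<\zeta\leq s+t)=0$ for all $x$ and all $s>0$, which gives (d). Finally, (d) implies that the supermartingale $Z^b$ has constant expectation.
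\end{proof}

\begin{lemma}
\label{lem:girsanov}
Let $b$ and $b'$ be vector fields on $\R^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\tau$ be a bounded stopping time, not exceeding the exit time of $X$ from some bounded set, such that $\int_0^\tau|b-b'|^2(X_t)\,\d t\leq n$. If $Y$ is $[0,1]$-valued and determined by the path up to $\tau$, then
\begin{equation*}
\E^b_x(Y)^2\leq\e^n\E^{b'}_x(Y)\qquad\text{and}\qquad|\E^b_x(Y)-\E^{b'}_x(Y)|\leq(\e^n-1)^{1/2}.
\end{equation*}
\item If $\P^b_x\bigl(\zeta<\infty,\ \int_0^\zeta|b-b'|^2(X_t)\,\d t<\infty\bigr)>0$, then $b'$ is explosive.
\end{enumerate}
\end{lemma}
\begin{proof}
The density of $\P^b_x$ with respect to $\P^{b'}_x$ up to time $\tau$ has mean one and second moment at most $\e^n$. So (a) follows from the Cauchy--Schwarz inequality. For (b), choose $n$ such that $\zeta$ and the integral are both less than $n$ with probability $p>0$. Let $\tau_R$ be the exit time from the ball of radius $R$, and let $\tau$ be the minimum of $\tau_R$, $n$, and the time at which the integral reaches $n$. Applying (a) to the indicator of $\{\tau=\tau_R\}$ gives $\P^{b'}_x(\tau_R\leq n)\geq\e^{-n}p^2$. Now let $R\uparrow\infty$.
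\end{proof}

The obstacle to proving explosion is that the set on which $V$ is large may be very thin, and a bottleneck in it could hold up the diffusion. The next lemma rules this out. It provides a flow that increases $V$ rapidly while hardly compressing volume.

We use the resolution theorem of \citet{Hir64} in the following form \citep[see][Theorem~2.3]{Wat09}. Let $f$ be a non-constant real-analytic function near $0\in\R^d$, with $f(0)=0$. Then there is a proper analytic map $\pi$ from a $d$-dimensional real-analytic manifold to a neighbourhood of $0$, which is an analytic isomorphism over $\{f\neq0\}$, such that each zero of $f\circ\pi$ is the origin of a chart in which $f\circ\pi$ and the Jacobian determinant of $\pi$ are monomials times units. Here a unit is a non-vanishing analytic function.

\begin{lemma}
\label{lem:field}
Let $V$ be a non-zero polynomial, let $a>2$ be irrational, and put $\Sigma\coloneqq\{x\in\R^d\,|\,|x|^a\leq2V(x)\}$. There are constants $a'>a$, $C$ and $r_0>0$, and a smooth vector field $\xi$ on $\{|x|>r_0,\ V\neq0\}$, such that
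\begin{equation}
\label{eq:field}
\xi\cdot\nabla V\geq V,\qquad|\xi|\leq\frac{|x|}{a'}\qquad\text{and}\qquad|\dv\xi|\leq C
\end{equation}
on $\Sigma\cap\{|x|>r_0\}$.
\end{lemma}
\begin{proof}
We may assume that $\Sigma$ is unbounded. Substitute $x=y/|y|^2$, so that $V(x)=p(y)/|y|^{2\deg V}$ for a polynomial $p$, and apply the resolution theorem to $f(y)\coloneqq|y|^2p(y)$. We identify each large $x$ satisfying $V(x)\neq0$ with the point of the manifold lying over it. Let $K$ be the set of points of $\pi^{-1}(0)$ that are limits of points of $\Sigma$. Since $\pi$ is proper, $K$ is compact, and each neighbourhood of $K$ contains all sufficiently large $x\in\Sigma$.

Fix $P\in K$ and a chart $u$ centred at $P$, as in the theorem. Convergent power series factorise uniquely, so $p$ and $|y|^2$ are both monomials times units near $P$. The monomial for $|y|^2\geq0$ has the form $u^{2\beta}$, with $\beta\neq0$. As $|y_j|=O(|u^\beta|)$, the power series of each $y_j$ is divisible by $u^\beta$. Writing $J$ for the Jacobian determinant of $u\mapsto x$, we obtain
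\begin{equation*}
x=u^{-\beta}\Psi(u),\qquad V=u^{-\alpha}e_1(u)\qquad\text{and}\qquad J=u^\nu e_2(u).
\end{equation*}
Here $\Psi$ is analytic with $\Psi(0)\neq0$, the functions $e_1$ and $e_2$ are units, and $\alpha,\nu\in\Z^d$.

There is an index $i$ with $\alpha_i>a\beta_i$. Otherwise all the exponents in $|V|/|x|^a=O\bigl(\prod_i|u_i|^{a\beta_i-\alpha_i}\bigr)$ would be non-negative, and those with $\beta_i>0$ would be positive, because $a$ is irrational. The ratio would then tend to zero at $P$, contrary to $P\in K$. For this index, choose $\epsilon>0$ with $(1+\epsilon)\beta_i/\alpha_i<1/a$, and define
\begin{equation*}
\xi_P\coloneqq-\frac{1+\epsilon}{\alpha_i}\,u_i\frac{\partial x}{\partial u_i}.
\end{equation*}
As $u\to0$, we have
\begin{equation*}
\frac{\xi_P\cdot\nabla V}{V}\longrightarrow1+\epsilon\qquad\text{and}\qquad\frac{|\xi_P|}{|x|}\longrightarrow\frac{(1+\epsilon)\beta_i}{\alpha_i}.
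\end{equation*}
After shrinking the chart, $\xi_P$ therefore satisfies the first two inequalities in \eqref{eq:field} on $\Sigma$, for some $a'>a$. Moreover, if $\chi$ is smooth with compact support in the chart, then
\begin{equation*}
\dv(\chi\xi_P)=-\frac{1+\epsilon}{\alpha_iJ}\frac{\partial(Ju_i\chi)}{\partial u_i}
=-\frac{1+\epsilon}{\alpha_i}\biggl((\nu_i+1)\chi+\frac{u_i}{e_2}\frac{\partial(e_2\chi)}{\partial u_i}\biggr)
\end{equation*}
is bounded. Cover $K$ by finitely many such charts, and choose such functions $\chi_P\geq0$ whose sum is one near $K$. Then $\xi\coloneqq\sum_P\chi_P\xi_P$ has the required properties.
\end{proof}

The generator $\gen\coloneqq\frac12\Delta+\nabla V\cdot\nabla$ is symmetric with respect to $\mu(\d x)\coloneqq\e^{2V(x)}\,\d x$. This lets us estimate exit probabilities by the weighted energy method of \citet{Agm82}. Given a bounded open set $D$, we write $\tau$ for the exit time from $D$, and $\|\cdot\|$ for the norm of $L^2(D,\mu)$.

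\begin{lemma}
\label{lem:agmon}
Suppose $h\geq0$ satisfies $\|\nabla f\|\geq h\|f\|$, for all $f\in C_c^\infty(D)$. Then
\begin{equation}
\label{eq:survival}
\bigl\|\P^{\nabla V}_\cdot(\tau>t)\bigr\|\leq\e^{-h^2t/2}\mu(D)^{1/2},
\end{equation}
for all $t\geq0$. Further, let $\lambda\geq0$, let $\phi$ be Lipschitz with $|\nabla\phi|^2\leq h^2+2\lambda-2$, and let $\chi\in C^\infty(\R^d)$. Then $w(y)\coloneqq\E^{\nabla V}_y\bigl(\e^{-\lambda\tau}\chi(X_\tau)\bigr)-\chi(y)$ satisfies
\begin{equation}
\label{eq:agmon}
\|\e^\phi w\|\leq\|\e^\phi(\gen-\lambda)\chi\|.
\end{equation}
\end{lemma}
\begin{proof}
The process killed at $\tau$ is associated with the form $\frac12\|\nabla f\|^2$ on $H^1_0(D)$ \citep[see][Section~4.4]{FOT11}, so \eqref{eq:survival} follows from the spectral theorem. By Dynkin's formula, $w$ is the $\lambda$-resolvent of the killed process applied to $g\coloneqq(\gen-\lambda)\chi$. Hence $w\in H^1_0(D)$, and $(\lambda-\gen)w=g$ weakly. Testing this equation against $\e^{2\phi}w$ yields
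\begin{equation*}
\frac12\|\nabla(\e^\phi w)\|^2-\frac12\bigl\||\nabla\phi|\e^\phi w\bigr\|^2+\lambda\|\e^\phi w\|^2=\int_D\e^{2\phi}gw\,\d\mu.
\end{equation*}
The left-hand side is at least $\|\e^\phi w\|^2$, and the right-hand side is at most $\|\e^\phi g\|\|\e^\phi w\|$.
\end{proof}

Next we show that, from a point where $V$ is large enough, the diffusion quickly multiplies $V$ by a fixed factor and ends up at another such point. Fix a smooth function $\psi\geq0$, supported in $[-1,1]$, with $\psi(0)=1$.

\begin{lemma}
\label{lem:step}
Let $b$ be as in Theorem~\ref{thm:gradient}, with $V\neq0$, and let $a>2$ be irrational. There are $\gamma,\delta,v_0>0$ with the following property. Suppose $v\coloneqq V(x)\geq v_0$ and $|x|^a\leq v$, and put
\begin{equation*}
D\coloneqq\bigl\{y\in\R^d\,\big|\,|y-x|<\delta v^{1/a},\ |V(y)-v|<\gamma v\bigr\}.
\end{equation*}
Then
\begin{equation}
\label{eq:step}
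\P^b_x\bigl(\tau\leq2v^{2/a-1},\ |X_\tau|^a\leq V(X_\tau)=(1+\gamma)v\bigr)\geq1-\frac3v.
\end{equation}
\end{lemma}
\begin{proof}
Take $a'$ from Lemma~\ref{lem:field}, and fix $a<a_1<a_2<a'$. Put $\gamma\coloneqq(1+\delta)^a-1$, with $\delta>0$ so small that
\begin{equation*}
\gamma\leq\frac13,\qquad\gamma<a_1\delta\qquad\text{and}\qquad\frac{1-\gamma}{1+\delta}\,a'>a_2.
\end{equation*}
Write $\ell\coloneqq v^{1/a}$, $T\coloneqq\ell^2/v$ and $\kappa\coloneqq\min\{\gamma,a_1\delta-\gamma\}$. All estimates below are for large $v$, and are uniform in $x$.

On the closure of $D$ we have $|y|^a\leq(1+\gamma)v\leq2V(y)$. Also $|y|>r_0$ there, because $V(y)$ is large. So \eqref{eq:field} applies, and for $f\in C_c^\infty(D)$ an integration by parts gives
\begin{equation*}
\bigl(2(1-\gamma)v-C\bigr)\|f\|^2\leq\int_Df^2\dv(\e^{2V}\xi)\,\d y=-2\int_Df\,\xi\cdot\nabla f\,\d\mu\leq\frac{2(1+\delta)\ell}{a'}\|f\|\|\nabla f\|.
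\end{equation*}
Thus Lemma~\ref{lem:agmon} holds with $h\coloneqq a_2v/\ell$.

Choose $N\geq1$, independently of $x$, such that $|\nabla V|+|c|\leq v^N$ within unit distance of $x$. Let $Q$ be the ball with centre $x$ and radius $\epsilon\coloneqq v^{-N}$. Then $|V-v|\leq1$ on $Q$, and $Q\subset D$. We first estimate the probability of
\begin{equation*}
\Gamma\coloneqq\{\tau>T\}\cup\{\tau\leq T,\ V(X_\tau)\neq(1+\gamma)v\}
\end{equation*}
on average over starting points in $Q$. Since $h^2T/2\geq2v$ and $\mu(D)^{1/2}\leq\e^{(1+\gamma)v+o(v)}$, it follows from \eqref{eq:survival} and the Cauchy--Schwarz inequality that
\begin{equation}
\label{eq:slow}
\int_Q\P^{\nabla V}_y(\tau>T)\,\d y\leq\e^{-v}.
\end{equation}
Now apply \eqref{eq:agmon} with $\lambda=0$,
\begin{equation*}
\phi(y)\coloneqq-\frac{a_1v}{\ell}|y-x|\qquad\text{and}\qquad\chi(y)\coloneqq\psi\bigl(V(y)-(1-\gamma)v\bigr)+\psi(\delta\ell-|y-x|).
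\end{equation*}
On $D$, the function $\gen\chi$ is bounded by a power of $v$, and it vanishes unless $V(y)\leq(1-\gamma)v+1$ or $|y-x|\geq\delta\ell-1$. In either case $V+\phi\leq(1-\kappa)v+o(v)$, so that $\|\e^\phi\gen\chi\|\leq\e^{(1-\kappa)v+o(v)}$. On $Q$ we have $\chi=0$ and $V+\phi\geq v-1-a_1$. Finally, $\chi\geq1$ at every point of $\partial D$ where $V\neq(1+\gamma)v$. Therefore
\begin{equation}
\label{eq:wrongexit}
\int_Q\P^{\nabla V}_y\bigl(V(X_\tau)\neq(1+\gamma)v\bigr)\,\d y\leq\e^{-\kappa v+o(v)}.
\end{equation}
To restore the term $c$, observe that $\int_0^{\tau\wedge T}|c(X_t)|^2\,\d t=O(v^{4/a-1})=o(v)$. Lemma~\ref{lem:girsanov}(a), together with \eqref{eq:slow} and \eqref{eq:wrongexit}, then gives
\begin{equation*}
\int_Q\P^b_y(\Gamma)\,\d y\leq\e^{-\kappa v/2+o(v)}.
\end{equation*}

It remains to pass from this average to the starting point $x$. Set $Y\coloneqq1$ if $X$ leaves $Q$ by time $\epsilon^4$, and $Y\coloneqq\P^b_{X_{\epsilon^4}}(\Gamma)$ otherwise. Since $\epsilon^4\leq T$, the Markov property shows that the event in \eqref{eq:step} fails with probability at most $\E^b_x(Y)$. As $|b|\leq1/\epsilon$ on $Q$, we may apply Lemma~\ref{lem:girsanov}(a) with $b'=0$ and $n=\epsilon^2$. A Brownian motion started at $x$ leaves $Q$ by time $\epsilon^4$ with probability at most $d\epsilon^2$, and its density at that time is at most $\epsilon^{-2d}$. Hence
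\begin{equation*}
\E^b_x(Y)\leq2\epsilon+d\epsilon^2+\epsilon^{-2d}\e^{-\kappa v/2+o(v)}\leq\frac3v.\qedhere
\end{equation*}
\end{proof}

Iterating Lemma~\ref{lem:step} gives one half of the theorem. The other half is a further application of Lemma~\ref{lem:agmon}.

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
$(\Rightarrow)$~Suppose Condition~\eqref{condA} fails. The function $r\mapsto\max_{|x|=r}V(x)$ is semialgebraic, by the Tarski--Seidenberg theorem, so Puiseux's theorem shows that it is asymptotic to $Cr^q$ for some constants $C$ and $q$. Necessarily $C>0$ and $q>2$. Fix an irrational $a\in(2,q)$. There are then points $x$ with $|x|^a\leq V(x)$ for which $v\coloneqq V(x)$ is arbitrarily large. Start from such a point, and apply Lemma~\ref{lem:step} repeatedly, using the strong Markov property. With probability at least
\begin{equation*}
1-\sum_{j=0}^\infty\frac{3}{(1+\gamma)^jv}>0,
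\end{equation*}
the process $V(X)$ reaches all the levels $(1+\gamma)^jv$ before the time $2\sum_{j=0}^\infty((1+\gamma)^jv)^{2/a-1}$, which is finite. So $b$ is explosive, and Lemma~\ref{lem:explosion} shows that $Z^b$ is not a martingale.

\medskip\noindent
$(\Leftarrow)$~Choose $K>0$ such that $V(y)\leq K(1+|y|^2)$ and $|c(y)|\leq K(1+|y|)$ for all $y$. Apply \eqref{eq:agmon} on $D\coloneqq\{|y|<R\}$, with
\begin{equation*}
h\coloneqq0,\qquad\lambda\coloneqq(K+3)^2R^2,\qquad\phi(y)\coloneqq-(K+3)R|y|\qquad\text{and}\qquad\chi(y)\coloneqq\psi(R-|y|).
\end{equation*}
On $D$, the function $(\gen-\lambda)\chi$ is bounded by a power of $R$, and $V+\phi\leq-3R^2+O(R)$ on its support. For any fixed ball $Q$, it follows that $\int_Q\E^{\nabla V}_y(\e^{-\lambda\tau})\,\d y\leq\e^{-3R^2+O(R)}$. Put $t\coloneqq(K+3)^{-2}$. Then $\lambda t=R^2$, and $\int_0^{\tau\wedge t}|c(X_s)|^2\,\d s\leq R^2$ for large $R$. Lemma~\ref{lem:girsanov}(a) and Markov's inequality now give
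\begin{equation*}
\int_Q\P^b_y(\zeta\leq t)^2\,\d y\leq\e^{R^2}\int_Q\P^{\nabla V}_y(\tau\leq t)\,\d y\leq\e^{-R^2+O(R)}.
\end{equation*}
Letting $R\uparrow\infty$ verifies statement (c) of Lemma~\ref{lem:explosion}.
\end{proof}

\section{The Proof of Theorem~\ref{thm:universal}}
\label{sec3}
There are two main steps. We show that a large class of rational vector fields can be replaced by quadratic ones without affecting explosion. We then construct a rational field that searches for solutions of a Diophantine inequality, and is delayed each time it finds one.

The estimates in this section are made path by path, almost surely on $\{\zeta<\infty\}$, and their constants may depend on the path. We use three facts about Brownian motion. Its paths are H\"older continuous of order $1/3$ on bounded intervals. The integral of a complex-valued process against a planar Brownian motion is a time-changed planar Brownian motion. Lastly, planar Brownian motion does not visit the origin at positive times \citep[see][Sections~I.2 and V.2]{RY99}.

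Most coordinates will solve linear equations of the form
\begin{equation}
\label{eq:linear}
\d y_t=(f_t-\alpha_ty_t)\,\d t+\d w_t,
\end{equation}
where all functions are continuous and $\alpha$ is real. We call $f$ the input and $\alpha$ the damping. With $\Phi_{s,t}\coloneqq\exp(-\int_s^t\alpha_u\,\d u)$, variation of constants gives
\begin{equation}
\label{eq:voc}
y_t=\Phi_{t_0,t}(y_{t_0}+w_t-w_{t_0})+\int_{t_0}^t\Phi_{s,t}\bigl(f_s+\alpha_s(w_t-w_s)\bigr)\,\d s,
\qquad\int_{t_0}^t\Phi_{s,t}\alpha_s\,\d s=1-\Phi_{t_0,t}.
\end{equation}

\begin{lemma}
\label{lem:linear}
Let $y$ satisfy \eqref{eq:linear}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $w$ is bounded and $\alpha$ is bounded below on a finite interval $[0,\zeta)$. If all functions are real and $f$ is bounded below, then $y$ is bounded below. If $f=O((1+|\alpha|)G)$ for a non-decreasing function $G\geq1$, then $y=O(G)$.
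\item Suppose that $\alpha\geq0$ and $|f-\alpha y^*|\leq\epsilon(1+\alpha)$ on $[t_0,t]$, for constants $y^*$ and $\epsilon$. Then
\begin{equation*}
|y_t-y^*|\leq\Phi_{t_0,t}|y_{t_0}-y^*|+\epsilon(1+t-t_0)+\sup_{s\in[t_0,t]}|w_t-w_s|.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), both $\Phi$ and $|\alpha|-\alpha$ are bounded. The second identity in \eqref{eq:voc} then shows that $\int_0^t\Phi_{s,t}(1+|\alpha_s|)\,\d s$ is bounded, and both claims follow from the first identity. For (b), apply \eqref{eq:voc} to $y-y^*$, whose input is $f-\alpha y^*$.
\end{proof}

The next lemma lowers the degree. Its auxiliary coordinates compute the drift by relaxing quickly to equilibrium. Computing with quadratic interactions on separated time scales is a familiar idea \citep[see e.g.][]{Tao16}. Here the relaxation rate must outrun any explosion, from any starting point, and the auxiliary coordinates must never explode on their own.

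\begin{lemma}
\label{lem:reduction}
Let $b=p/(1+|q|^2)$, where $p\colon\R^d\to\R^d$ and $q\colon\R^d\to\R^l$ are polynomial maps of degree at most $n\geq1$. There is a quadratic vector field $\tilde b$ that is explosive if and only if $b$ is. Its dimension depends only on $d$ and $n$, and its coefficients are fixed polynomials, with rational coefficients, in those of $p$ and $q$.
\end{lemma}
\begin{proof}
The coordinates are $x\in\R^d$, $u\in\CC$, real numbers $g,r,h,k$, vectors $f^\pm,y^\pm\in\R^d$, and a real number $m_\nu$ for each multi-index with $1\leq|\nu|\leq n$. Put $m_0\coloneqq r$. Let $\hat p$ and $\hat q$ be the linear maps obtained from $p$ and $q$ by replacing each monomial $x^\nu$ with $m_\nu$. For $|\nu|\geq2$, fix a splitting $\nu=\nu'+\nu''$ into non-zero multi-indices. Finally, put $v\coloneqq1+\sum_i(y^+_i+y^-_i)$. Using a dot to denote the drift of a coordinate, we define $\tilde b$ by
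\begin{gather*}
\dot x=y^+-y^-,\qquad\dot u=vu,\qquad\dot g=|u|^2,\qquad\dot r=g,\qquad\dot h=2rg,\\
\dot m_\nu=hx^\nu-rm_\nu\quad(|\nu|=1),\qquad\dot m_\nu=m_{\nu'}m_{\nu''}-rm_\nu\quad(|\nu|\geq2),\\
\dot k=|\hat q|^2-rk,\qquad\dot f^\pm_i=\tfrac14(\hat p_i\pm r)^2-rf^\pm_i,\qquad\dot y^\pm_i=f^\pm_i-(r+k)y^\pm_i.
\end{gather*}
This field is quadratic. Let $\bar b$ be the field obtained from it by replacing the first two entries with $\dot x=b(x)$ and $\dot u=\max\{v,|b(x)|\}u$. We treat both fields at once, writing $\sigma$ for the coefficient of $u$, and we work on $\{\zeta<\infty\}$.

\emph{A priori bounds.} The process $g$ is bounded below. With $R_t\coloneqq1+\int_0^t|g_s|\,\d s$, it follows that
\begin{equation}
\label{eq:rh}
r=R+O(1)\qquad\text{and}\qquad h=R^2+O(R).
\end{equation}
In particular, $r$ is bounded below and $R=O(1+|r|)$. Put $\bar x_t\coloneqq1+\sup_{s\leq t}|x_s|$. Lemma~\ref{lem:linear}(a) gives $m_\nu=O(R\bar x^{|\nu|})$, by induction on $|\nu|$. It then shows that $k$ and $f^\pm_i$ are bounded below and are $O(R\bar x^{2n})$. Consequently $r+k$ is bounded below and $R=O(1+|r+k|)$. One more application shows that $y^\pm_i$ are bounded below and are $O(\bar x^{2n})$. The same is therefore true of $\sigma$, and the drift of $x$ has norm at most $|\sigma|+O(1)$. Setting $\Lambda_t\coloneqq1+\int_0^t|\sigma_s|\,\d s$, we obtain
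\begin{equation}
\label{eq:Lambda}
\bar x=O(\Lambda)\qquad\text{and}\qquad\frac{\d\Lambda}{\d t}=O(\bar x^{2n})=O(\Lambda^{2n}).
\end{equation}

\emph{The relaxation rate.} The process $u_t\exp(-\int_0^t\sigma_s\,\d s)$ is a time-changed planar Brownian motion. Since $\sigma$ is bounded below, its clock tends to a positive finite limit as $t\uparrow\zeta$. The process therefore has a non-zero limit, so $|u|$ is comparable to $\e^\Lambda$ near $\zeta$. If $\Lambda$ were bounded, then $u$, $g$, $R$ and $\bar x$ would be bounded, and so would all the other coordinates. Hence $\Lambda\uparrow\infty$. By \eqref{eq:Lambda}, this also shows that $x$ is unbounded.

Now integrate $|u|^2$ twice, using the lower bound for $\d t/\d\Lambda$ in \eqref{eq:Lambda}. Near $\zeta$, we find that
\begin{equation}
\label{eq:rate}
C^{-1}\Lambda^{-2n}\e^{2\Lambda}\leq g\leq C\e^{2\Lambda}\qquad\text{and}\qquad C^{-1}\Lambda^{-4n}\e^{2\Lambda}\leq r\leq C\e^{2\Lambda}.
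\end{equation}

\emph{Tracking.} Let $\varepsilon$ denote any quantity that is $O(\Lambda_t^N\e^{-\Lambda_t/3})$ as $t\uparrow\zeta$, for some $N$. Consider the interval $I_t\coloneqq[t-\e^{-\Lambda_t},t]$. By \eqref{eq:rh}--\eqref{eq:rate} and H\"older continuity, the driving Brownian motions vary by $\varepsilon$ on $I_t$, and
\begin{equation*}
\Lambda_s=\Lambda_t+\varepsilon,\qquad x_s=x_t+\varepsilon,\qquad r_s=r_t(1+\varepsilon)\qquad\text{and}\qquad h_s=r_t^2(1+\varepsilon),
\end{equation*}
uniformly for $s\in I_t$. Moreover, $\int_{I_t}r_s\,\d s\geq\e^{\Lambda_t/2}$ near $\zeta$, whereas $m_\nu$, $k$, $f^\pm_i$ and $y^\pm_i$ are $O(\e^{3\Lambda})$. So the first term in the bound of Lemma~\ref{lem:linear}(b) is negligible on $I_t$, whenever the damping is at least $r/2$. Applying that lemma to these coordinates in turn, with an induction on $|\nu|$ for the first, yields
\begin{gather*}
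m_\nu=r(x^\nu+\varepsilon),\qquad k=r\bigl(|q(x)|^2+\varepsilon\bigr),\\
f^\pm_i=r\bigl(\tfrac14(p_i(x)\pm1)^2+\varepsilon\bigr),\qquad y^\pm_i=\frac{(p_i(x)\pm1)^2}{4(1+|q(x)|^2)}+\varepsilon.
\end{gather*}
It follows that $y^+-y^-=b(x)+\varepsilon$ and $v\geq1+|b(x)|+\varepsilon$.

Thus, under either law, $\tilde b-\bar b$ is bounded along almost every exploding path. By Lemma~\ref{lem:girsanov}(b), $\tilde b$ is explosive if and only if $\bar b$ is. Under $\bar b$, the coordinate $x$ solves \eqref{eq:SDE}, and we have seen that the system cannot explode unless $x$ does. So $\bar b$ is explosive if and only if $b$ is.
\end{proof}

We next express membership of an effectively open set through the sign of a rational function. The tool is the theorem of Davis, Putnam, Robinson and Matiyasevich: a subset of $\Z^j$ that can be listed by an algorithm is the projection of the set of integer zeros of a polynomial with integer coefficients \citep[see][]{Mat93}. The passage from integer to real variables adapts an idea of \citet{Ric68}. For $a\in\R^n$, write $\e^{\ii a}\coloneqq(\e^{\ii a_1},\dots,\e^{\ii a_n})$, and put $\one\coloneqq(1,\dots,1)$.

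\begin{lemma}
\label{lem:diophantine}
Let $U\subseteq\R^{m+1}$ be effectively open. There are $n\in\N$ and polynomials $H$ and $K$ on $\R^{m+1}\times\R^n$, with integer coefficients, such that the function
\begin{equation*}
F(\vartheta,a,z,s)\coloneqq H(\vartheta,a)+K(\vartheta,a)^2\biggl(|z-\one|^2+\frac1{1+s^2}\biggr),\qquad z\in\CC^n,\ s\in\R,
\end{equation*}
has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\vartheta\in U$, then $H(\vartheta,a^*)<0$ for some $a^*\in(2\pi\Z)^n$.
\item If $\vartheta\notin U$, then $F(\vartheta,a,z,s)\geq1$ whenever $|z-\e^{\ii a}|^2\leq1/(1+s^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An algorithm can list the pairs $(p,q)\in\Z^{m+1}\times\N$ for which the closed ball with centre $p/q$ and radius $1/q$ lies in one of the balls listed for $U$. Choose a polynomial $P$ with integer coefficients such that these are exactly the integer pairs for which $P(p,q,w)=0$ has an integer solution $w$. Put
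\begin{equation*}
G(\vartheta,p,q,w)\coloneqq|q\vartheta-p|^2+P(p,q,w)^2.
\end{equation*}
If $\vartheta\notin U$, then $G\geq1$ at all integer points $(p,q,w)$. If $\vartheta\in U$, then the infimum of $G$ over integer points is zero. Indeed, Dirichlet's approximation theorem provides pairs with $q\to\infty$ and $|q\vartheta-p|\to0$, and all but finitely many of them are on the list. Now define the polynomial
\begin{equation*}
H(\vartheta,a)\coloneqq3a_1^{2\deg G}\,G\Bigl(\vartheta,\frac{a_2}{a_1},\dots,\frac{a_n}{a_1}\Bigr)+3(a_1-6)^2-1.
\end{equation*}
Taking $a_1=2\pi$ gives (a), since $3(2\pi-6)^2<1$. If $\vartheta\notin U$, then $H\geq2$ on $(2\pi\Z)^n$, because the first term is at least three when $a_1=2\pi$, and the second is at least three otherwise.

Let $a^\circ$ be a point of $(2\pi\Z)^n$ nearest to $a$, so that $|a-a^\circ|\leq\frac\pi2|\e^{\ii a}-\one|$. By the mean value theorem, $K\coloneqq N(1+|\vartheta|^2+|a|^2)^N$ satisfies $|H(\vartheta,a)-H(\vartheta,a^\circ)|\leq K|\e^{\ii a}-\one|$, for a large integer $N$. Under the hypotheses of (b), we get $H\geq2-K|z-\one|-K(1+s^2)^{-1/2}$. Two applications of $t^2-t\geq-1/4$ then give $F\geq3/2$.
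\end{proof}

We can now describe the search. Given an effective $G_\delta$ set $\Theta=\bigcap_{j\geq0}U_j$, apply Lemma~\ref{lem:diophantine} to the effectively open set
\begin{equation*}
U\coloneqq\bigcup_{j\in\Z}U_{|j|}\times\bigl(j-\tfrac23,j+\tfrac23\bigr).
\end{equation*}
If $\theta\in\Theta$, then $(\theta,k)\in U$ for every real $k$. If $\theta\notin\Theta$, then there is an integer $k_0$ such that $(\theta,k)\notin U$ whenever $|k-k_0|\leq1/3$.

Choose $n$ distinct primes congruent to $1$ modulo $4$, and write them as $\omega_j^2=\alpha_j^2+\beta_j^2$, with $\alpha_j,\beta_j\in\Z$. Their square roots $\omega_1,\dots,\omega_n$ are linearly independent over the rationals. The coordinates of our system are $k,s,\rho\in\R$, $a\in\R^n$, $z\in\CC^n$ and $h_1,\dots,h_n\in\R^3$. We use the abbreviations
\begin{equation*}
x_j\coloneqq h_{j3},\qquad y_j\coloneqq\beta_jh_{j1}-\alpha_jh_{j2},\qquad u_j\coloneqq s^2x_j(y_j-x_ja_j),\qquad g_j\coloneqq\frac{s^{16}}{1+s^{40}a_j^{10}},
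\end{equation*}
and introduce the clock $S_t\coloneqq\int_0^t(1+\rho_r^2)\,\d r$. Let $b_\theta$ be the vector field for which \eqref{eq:SDE} reads
\begin{equation}
\label{eq:system}
\begin{aligned}
\d k&=\d B^k,&\d h_j&=(\alpha_j,\beta_j,0)\times h_j\,\d S+\d B^{h_j},\\
\d s&=\d S+\d B^s,&\d z_j&=\bigl(\ii u_jz_j+g_j(1-z_j)\bigr)\,\d S+\d B^{z_j},\\
\d a_j&=u_j\,\d S+\d B^{a_j},\qquad&\d\rho&=\rho\bigl(s^6F((\theta,k),a,z,s)-\rho^2\bigr)\,\d S+\d B^\rho.
\end{aligned}
\end{equation}
Let $b^+_\theta$ be the same field with $\max\{F,1\}$ in place of $F$.

The next lemma says that during an explosion $a$ explores all of $\R^n$, while $z$ records $\e^{\ii a}$. Errors in $z_j$ do not accumulate, because the term containing $g_j$ resets $z_j$ to one whenever $a_j$ passes through zero.

\begin{lemma}
\label{lem:search}
For either $b_\theta$ or $b^+_\theta$, and any starting point, the following hold almost surely on $\{\zeta<\infty\}$. The clock $S$ tends to infinity, and may thus be used as the time variable. Moreover:
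\begin{enumerate}[label=\textup{(\alph*)}]
\item There are phases $\varphi_j$ such that, for each $\epsilon>0$, we have $a_j-\omega_j\tan(\omega_jS+\varphi_j)\to0$ as $S\to\infty$ subject to $|\cos(\omega_jS+\varphi_j)|\geq\epsilon$.
\item If $\Delta(S)$ is the real time that remains until $\zeta$ when the clock shows $S$, then
\begin{equation*}
|z-\e^{\ii a}|=O\bigl(S^{-2}+\Delta(S-5)^{1/3}\bigr).
\end{equation*}
In particular, $z-\e^{\ii a}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The component of $h_j$ along $(\alpha_j,\beta_j,0)$ is a Brownian motion. The drifts of $x_j$ and $y_j$ with respect to $S$ are $-y_j$ and $\omega_j^2x_j$. Hence
\begin{equation}
\label{eq:rotor}
x_j+\ii y_j/\omega_j=\e^{\ii\omega_jS}\eta_j,
\end{equation}
where $\eta_j$ is a planar Brownian motion. So $h_j$ is bounded, and $\eta_j$ has a non-zero limit at $\zeta$. Let $\varphi_j$ be the argument of this limit.

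Next, put $\bar a_j\coloneqq\int u_j\,\d S$, so that $a_j-\bar a_j$ is a Brownian motion. The error $E_j\coloneqq\e^{-\ii\bar a_j}(z_j-\e^{\ii a_j})$ satisfies
\begin{equation}
\label{eq:error}
\d E_j=g_j\bigl(\e^{-\ii\bar a_j}(1-\e^{\ii a_j})-E_j\bigr)\,\d S+\d w_j,\qquad w_j\coloneqq\int\e^{-\ii\bar a_j}\,\d B^{z_j}-\e^{\ii(a_j-\bar a_j)}.
\end{equation}
The processes $w_j$ and $B$ are H\"older continuous of order $1/3$ on $[0,\zeta]$. They keep this property as functions of $S$, since $\d S\geq\d t$.

Both $a_j$ and $E_j$ solve linear equations with non-negative damping, and $s=S+O(1)$. By \eqref{eq:voc},
\begin{equation*}
a_j=O\bigl((1+S)^3\bigr),\qquad u_j=O\bigl((1+S)^5\bigr)\qquad\text{and}\qquad E_j=O(1).
\end{equation*}
If $S$ were bounded, then every coordinate except $\rho$ would be bounded. The drift of $\rho$ would point towards zero outside a bounded interval, so $\rho$ would be bounded too. This is impossible, whence $S\uparrow\infty$.

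For (a), apply Lemma~\ref{lem:linear}(b) to $a_j$ on the clock interval $[S-1/S,S]$. By \eqref{eq:rotor}, the damping $s^2x_j^2$ is at least $S^2/C$ there, and the ratio of input to damping is $y_j/x_j=\omega_j\tan(\omega_jS+\varphi_j)+o(1)$. The resulting bound is $O(S^3\e^{-S/C})+o(1)$.

For (b), note that (a) forces $a_j$ to take both signs on $[S-5,S-1]$, once $S$ is large. Let $S_0$ be a zero of $a_j$ in that interval. On $[S_0,S_0+S^{-13}]$ we have $|a_j|=O(S^{-8}+S^{-13/3})$, so that $|a_j|\leq s^{-4}$ and $g_j\geq s^{16}/2$. The integral of $g_j$ over $[S-5,S]$ is therefore at least $S^3/3$. Furthermore, $g_j=O(S^{-4})$ at the points of $[S-5,S]$ where $|a_j|\geq S^{-2}$. Hence $g_j|1-\e^{\ii a_j}|\leq S^{-2}(1+g_j)$ on the whole interval. Finally, $w_j$ varies by $O(\Delta(S-5)^{1/3})$ there. Applying Lemma~\ref{lem:linear}(b) to \eqref{eq:error}, with $y^*=0$, proves (b).
\end{proof}

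The coordinate $\rho$ governs the speed of the clock. It grows like $S^3$ or faster while $F\geq1$, and collapses when $F\leq0$. This produces the required dichotomy.

\begin{lemma}
\label{lem:dichotomy}
The field $b_\theta$ is explosive if and only if $\theta\notin\Theta$.
\end{lemma}
\begin{proof}
Let $\theta\in\Theta$, and suppose there is an exploding path for which Lemma~\ref{lem:search} holds. The coordinate $k$ has a limit $k_\zeta$, and $(\theta,k_\zeta)\in U$. Take $a^*$ from Lemma~\ref{lem:diophantine}(a) for this point. Since $z-\e^{\ii a}\to0$ and $s\to\infty$, there is an $\epsilon>0$ such that $F\leq0$ whenever $S$ is large and $|a-a^*|\leq\epsilon$.

By Kronecker's theorem, every tail of the curve $S\mapsto(\omega_jS+\varphi_j)_{j\leq n}$ is dense modulo $\pi$. The curve has constant speed, so Lemma~\ref{lem:search}(a) provides infinitely many disjoint clock intervals, of a common length $2l>0$, on which $|a-a^*|\leq\epsilon$. After discarding finitely many, we may assume that $F\leq0$ on each, and that $B^\rho$ varies by at most one on each.

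On such an interval, let $\tilde\rho$ be $\rho$ minus the increment of $B^\rho$ since the left endpoint. Then $\d|\tilde\rho|/\d S\leq-|\tilde\rho|^3/8$ whenever $|\tilde\rho|\geq2$. Whatever its initial value, $|\rho|$ is therefore at most $3+2l^{-1/2}$ on the second half of the interval. Summing over the intervals gives
\begin{equation*}
\zeta=\int_0^\infty\frac{\d S}{1+\rho^2}=\infty,
\end{equation*}
which is a contradiction. So $b_\theta$ is not explosive.

Now let $\theta\notin\Theta$, and consider $b^+_\theta$. Start with $k=k_0$, $s=s_0$ and $\rho=s_0^3$, for a large constant $s_0$, and with the other coordinates at zero. With positive probability, $B^k$, $B^s$ and $B^\rho$ stay in $[-1/4,1/4]$ up to time one. We work on this event, before time $\zeta\wedge1$. Put $\bar s\coloneqq s_0+S$ and $\tilde\rho\coloneqq\rho-B^\rho$. Initially $\tilde\rho>\bar s^3/2$. At a point of equality we would have
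\begin{equation*}
\frac{\d\tilde\rho}{\d S}\geq\rho(s^6-\rho^2)\geq\frac{\bar s^9}{4}>\frac{\d}{\d S}\frac{\bar s^3}{2},
\end{equation*}
so the strict inequality persists. Hence $\rho\geq\bar s^3/4$ and $\d t\leq16\bar s^{-6}\,\d S$. It follows that $\zeta\leq4s_0^{-5}<1$ and $\Delta(S)=O(S^{-5})$.

Lemma~\ref{lem:search}(b) now gives $|z-\e^{\ii a}|^2=O(S^{-10/3})$, which is eventually smaller than $1/(1+s^2)$. Since $(\theta,k)\notin U$ throughout, Lemma~\ref{lem:diophantine}(b) shows that $F\geq1$ near $\zeta$. With positive probability, then, the solution for $b^+_\theta$ explodes along a path on which $b^+_\theta$ and $b_\theta$ eventually agree. By Lemma~\ref{lem:girsanov}(b), $b_\theta$ is explosive.
\end{proof}

It only remains to assemble these lemmas, and to check that no other sets can occur.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
$(\Rightarrow)$~Given a quadratic family, put $f_n(\theta)\coloneqq\E(Z^{b_\theta}_1\wedge n)$. By Lemma~\ref{lem:explosion} and monotone convergence,
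\begin{equation}
\label{eq:Gdelta}
\Theta=\bigcap_{k\geq0}\bigcup_{n\geq1}\{\theta\in\R^m\,|\,f_n(\theta)>1-2^{-k}\}.
\end{equation}
Now $\ln Z^{b_\theta}_1$ is a polynomial in $\theta$, whose coefficients are It\^o and Lebesgue integrals of polynomials in $W$ with rational coefficients. The It\^o isometry gives computable bounds on the $L^2$ norms of these integrals, and on the $L^2$ errors of their Riemann sums. The map $x\mapsto\e^x\wedge n$ is bounded and $n$-Lipschitz. We can thus compute a Lipschitz constant for $f_n$ on any ball. We can also compute $f_n(\theta)$ to any accuracy at rational $\theta$, by approximating a finite-dimensional Gaussian integral. So the unions in \eqref{eq:Gdelta} are effectively open, uniformly in $k$.

\medskip\noindent
$(\Leftarrow)$~The field $b_\theta$ in \eqref{eq:system} has the common denominator $(1+s^2)\prod_j(1+s^{40}a_j^{10})$, which is one plus a sum of squares of monomials. Its numerator is a polynomial in $\theta$ and the real coordinates, with integer coefficients. Lemma~\ref{lem:reduction} therefore produces a quadratic family $(\tilde b_\theta)_{\theta\in\R^m}$. By Lemmas~\ref{lem:explosion} and~\ref{lem:dichotomy}, $Z^{\tilde b_\theta}$ is a martingale if and only if $\theta\in\Theta$.
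\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undecidable}]
Let $U_k$ be the union of the intervals $(j-\frac12,j+\frac12)$ for which the $j$-th Turing machine halts on input $k$. The integers in $\bigcap_kU_k$ are the indices of the machines that halt on every input, and these form a $\Pi^0_2$-complete set \citep[see][Section~IV.3]{Soa87}. Theorem~\ref{thm:universal} reduces membership of this set to the martingale property of $Z^{b_j}$, for a quadratic family in some dimension $d$. Adding driftless coordinates covers all larger dimensions. Conversely, \eqref{eq:Gdelta}, applied to the family of all quadratic fields on $\R^d$, shows that the problem belongs to $\Pi^0_2$. Neither a $\Pi^0_2$-complete set nor its complement can be listed by an algorithm.
\end{proof}

\section{Some Examples}
\label{sec4}
The first two examples show that Condition~\eqref{condA} cannot be read off from the size of the outward drift, or from the terms of highest degree.

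\begin{example}[Condition~\eqref{condA} holds]
Let $V(x)\coloneqq-(x_1-x_2^2)^4$ on $\R^2$. Then
\begin{equation*}
x\cdot\nabla V(x)=-4(x_1-x_2^2)^3(x_1-2x_2^2).
\end{equation*}
On the parabola $2x_1=3x_2^2$, this equals $x_2^8/4$, which is of order $|x|^4$. The largest outward drift on the circle of radius $r$ is thus at least of order $r^3$, and a radial diffusion with that drift would explode. Nevertheless, $V\leq0$, so $Z^{\nabla V+c}$ is a martingale for every $c$ of at most linear growth.
\qed
\end{example}

\begin{example}[Condition~\eqref{condA} fails]
Let $V(x)\coloneqq x_1^3-1-(1+x_1^2)^3x_2^2$ on $\R^2$. The term of highest degree is non-positive, and the set $\{V>0\}$ has finite area. On the ridge $x_2=0$ we even have
\begin{equation*}
\gen V=9x_1^4+3x_1-(1+x_1^2)^3\longrightarrow-\infty
\end{equation*}
as $x_1\uparrow\infty$, so It\^o's formula gives $V(X)$ a large negative drift there. Yet $V(x_1,0)=x_1^3-1$, and Theorem~\ref{thm:gradient} shows that $Z^{\nabla V+c}$ is a strict local martingale for every $c$ of at most linear growth.
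\qed
\end{example}

The role of the gradient structure is already visible for quadratic fields in the plane.

\begin{example}[The gradient structure fails]
Let $b_\pm(x)\coloneqq(x_1^2-x_2^2,\pm2x_1x_2)$. Both fields have norm $|x|^2$, so $\ln Z^{b_+}$ and $\ln Z^{b_-}$ have the same quadratic variation. The two noiseless equations also share the same exploding solutions along the positive $x_1$-axis. Since $b_-$ is the gradient of $x_1^3/3-x_1x_2^2$, the process $Z^{b_-}$ is a strict local martingale. But $b_+$ is the map $z\mapsto z^2$ of the complex plane, which is not explosive \citep{HM15}. Hence $Z^{b_+}$ is a martingale.
\qed
\end{example}

Our last example restates Theorem~\ref{thm:universal} without reference to algorithms.

\begin{example}[Arbitrary $G_\delta$ sets]
\label{ex:Gdelta}
Let $(k_j,Q_j)_{j\in\N}$ be an effective list of all pairs consisting of a non-negative integer and a rational open ball in $\R^m$. Among the $2^j$ closed intervals at stage $j$ of the construction of the Cantor set, take those corresponding to a $j$-th ternary digit equal to two. Let $O_j$ be the open $3^{-j-1}$-neighbourhood of their union. Then
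\begin{equation*}
\Theta^*\coloneqq\bigcap_{k\geq0}\ \bigcup_{j\,:\,k_j=k}Q_j\times O_j
\end{equation*}
is an effective $G_\delta$ subset of $\R^{m+1}$. A point $t$ of the Cantor set belongs to $O_j$ exactly when its $j$-th digit is two. By choosing the digits of $t$, we obtain any $G_\delta$ subset of $\R^m$ as the section $\{\theta\,|\,(\theta,t)\in\Theta^*\}$. Apply Theorem~\ref{thm:universal} to $\Theta^*$, and fix the last parameter at $t$. Conversely, \eqref{eq:Gdelta} defines a $G_\delta$ set for any real coefficients. So when real coefficients are allowed, the parameter sets on which the martingale property holds are exactly the $G_\delta$ sets. For instance, the irrationals occur, while Baire's theorem shows that the rationals do not.
\qed
\end{example}

\section{A Remark on Computing Weak Tails}
\label{sec5}
Fix a dimension for which Corollary~\ref{cor:undecidable} holds, and consider quadratic fields with rational coefficients. The proof of Theorem~\ref{thm:universal} shows that the numbers $1-\E(Z^b_1\wedge n)$ can be computed to any accuracy, and they decrease to the weak tail $\tail(b)$. However, no algorithm takes $b$ and a rational $\epsilon>0$ as input, and returns $\tail(b)$ to within $\epsilon$. Such an algorithm would eventually detect every field with $\tail(b)>0$, and would thereby list the strict local martingales. If $Z^b$ is read as an asset price, then for a rational strike $K>0$ the identity
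\begin{equation*}
\E\bigl((Z^b_1-K)^+\bigr)=\E\bigl((K-Z^b_1)^+\bigr)+1-K-\tail(b)
\end{equation*}
has the following consequence. Over this class of models, expected put payoffs can be computed with guaranteed error bounds, but expected call payoffs cannot.

The same reasoning applies to any method that certifies the martingale property, or its failure, by a finite object that can be checked mechanically, such as a semialgebraic Lyapunov function. The fields certified by the method can be listed, so it must miss some. On the other hand, the condition $\tail(b)=0$ says that for every $k$ there is an $n$ with $\E(Z^b_1\wedge n)>1-2^{-k}$. By Corollary~\ref{cor:undecidable}, no equivalent condition needs fewer alternating quantifiers over finite computations. In this sense the weak tail condition of \citet{HR15} is as simple as a general criterion can be.

\end{document}
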